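# A uniform gap in the Arakelov inequality for families of canonically polarized surfaces

Claude

*Autonomous unpublished manuscript*

Since the work of Parshin and Arakelov, boundedness of families over a curve has been proved by bounding a degree in terms of the topology of the base. Let $C$ be a smooth projective curve of genus $g$, let $\Delta\subset C$ be a set of $\delta$ points, and assume that $2g-2+\delta>0$. For families of curves the basic inequality is the following.

**0.1 Theorem** [Vojta88]. *Let $f:X\to C$ be a stable family of curves with general fiber $F$, smooth over $C\setminus\Delta$. Then*
$$K_{X/C}^2\le \deg K_F\cdot(2g-2+\delta).$$

[Tan95] and [Liu96] showed that this inequality is strict.

**0.2** [Kovács02] bounded the slope of $f_*\omega^m_{X/C}$ for families of canonically polarized varieties of any dimension $n$. The fibers there may have rational Gorenstein singularities, provided that they admit a simultaneous resolution. For semi-stable families [Viehweg–Zuo06] and [Möller–Viehweg–Zuo06] improved the bound to $\frac{nm}{2}(2g-2+\delta)$. Letting $m\to\infty$ gives an analogue of (0.1), which for surfaces reads:

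**0.3 Theorem** [Lu–Tan–Zuo17]. *Let $f:X\to C$ be the relative canonical model of a semi-stable family of surfaces of general type that is smooth over $C\setminus\Delta$. Let $F$ be the general fiber of $f$. Then*
$$K_{X/C}^3\le 3\,K_F^2\,(2g-2+\delta).$$

**0.4** Later work has proved strictness of such inequalities [Lu–Yang–Zuo22], and has extended them to bases of higher dimension [Kovács–Taji24] and to pairs [Shentu26]. Strictness leaves open whether the constant $3$ is approached as the base and the fibers become more complicated.

There is reason to expect that it is. For families of pairs the constant $3$ is optimal, as we will see in (4.5). The purpose of this article is to show that for families of surfaces it is not.

**0.5 Main Theorem.** *For stable families of surfaces with smooth general fiber, (0.3) holds with $2.99$ in place of $3$. Fibers with rational double points need not be counted in $\Delta$ if they admit a simultaneous resolution.*

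The precise statement is (4.2). The content is that the improvement does not depend on the base or on the invariants of the fiber. It is deduced from a pointwise Schwarz lemma for the Weil–Petersson metric, (3.5). As a consequence, the inequality $K_X^3<18\,c_3(\Omega_X)$ of [Lu–Tan–Zuo17] is not asymptotically sharp for threefolds smoothly fibered in canonically polarized surfaces (4.4).

**0.6** This falls short of determining the optimal Arakelov inequality in two respects. The best constant for surfaces is only shown to lie between $2.5$ and $2.99$. Furthermore, the argument does not treat fibers of dimension three or more.

**0.7** The proof compares two norms on the square of the Kodaira–Spencer class, which is a linear form on $H^0(F,\omega_F^2)$.

By Siu's curvature formula, the Weil–Petersson metric can be large only if this linear form is large with respect to the $L^2$ norm. The Hodge theory of double covers bounds it with respect to the $L^1$ norm (§2). The constant $3$ could therefore be approached only if some bicanonical form had nearly constant length in the Kähler–Einstein metric. In §1 this is ruled out with a universal constant.

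Several of the ideas have antecedents. Cyclic covers and iterated Kodaira–Spencer maps are the tools of Viehweg and Zuo. The curvature of the iterated maps was exploited in [Schumacher12] and [To–Yeung15]. Theorem (2.3) is modeled on Royden's Schwarz lemma for the Teichmüller metric [Royden71].

In dimension one, a uniform obstruction to a holomorphic section having nearly constant length was found by [Hedenmalm20]. Our surfaces have no curvature bound other than the Einstein equation, so the proof in §1 uses that equation alone.

**Definitions and Notation.** The ground field is $\mathbb C$. *Stable family* is meant in the sense of [Kollár23]. A *simultaneous resolution* of a family of surfaces $X\to U$ is a smooth projective morphism $Y\to U$, together with a $U$-morphism $Y\to X$ that is the minimal resolution on every fiber.

Let $F$ be a smooth surface with $\omega_F$ ample. It carries the Kähler–Einstein metric
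$$\omega=\sqrt{-1}\,g_{\alpha\bar\beta}\,dz^\alpha\wedge d\bar z^\beta,\qquad \operatorname{Ric}\omega=-\omega .$$
We write $\mu$ for its volume measure, normalized to have total mass $1$. We put $\square=-g^{\bar\beta\alpha}\partial_\alpha\partial_{\bar\beta}$, which is a non-negative operator.

On the disc $|t|<r$ let $\rho_r=r^2/(r^2-|t|^2)^2$, so that
$$\partial_t\partial_{\bar t}\log\rho_r=2\rho_r .$$
Put $\rho=\rho_1$. The form $\rho\,\sqrt{-1}\,dt\wedge d\bar t$ descends from the universal cover to $C\setminus\Delta$, and by the Gauss–Bonnet theorem
$$\frac1{2\pi}\int_{C\setminus\Delta}\rho\,\sqrt{-1}\,dt\wedge d\bar t=\frac{2g-2+\delta}{2}.\tag{0.8}$$

## §1. The length of a bicanonical form

**1.1** In this section $F$ is a smooth surface with $\omega_F$ ample, and $0\ne q\in H^0(F,\omega_F^2)$. Let $\nabla$ be the $(1,0)$-part of the Chern connection of the Kähler–Einstein metric. Put
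$$u=|q|,\qquad w=|\nabla q|^2,\qquad R=7\,(7+\square)^{-1}.$$
The operator $R$ fixes the constants and preserves $\int d\mu$. By the maximum principle it also preserves non-negativity.

**1.2 Lemma.** $\ w\le 24\,R(u^2)-16\,u^2$.

*Proof.* We compute in a unitary frame. The curvature of $\omega_F^2$ is $2\omega$, so
$$\nabla_{\bar\beta}\nabla_\alpha q=-2\,\delta_{\alpha\beta}\,q .$$
Consequently
$$\square u^2=4u^2-w.\tag{1.2.1}$$
It also follows that $\sum|\nabla_{\bar\beta}\nabla_\alpha q|^2=8u^2$ and $\sum_\gamma\nabla_\gamma\nabla_{\bar\gamma}\nabla q=-2\nabla q$.

By the Einstein equation the mean curvature of $\Omega^1_F\otimes\omega_F^2$ is $1+4=5$ times the identity. Hence $\sum_\gamma\nabla_{\bar\gamma}\nabla_\gamma\nabla q=-7\nabla q$. Adding up,
$$-\square w=|\nabla\nabla q|^2+8u^2-9w\ \ge\ 8u^2-9w.\tag{1.2.2}$$
Together (1.2.1) and (1.2.2) give $(7+\square)(16u^2+w)\le168\,u^2$. Now apply $(7+\square)^{-1}$. $\square$

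**1.3 Theorem.** *With the notation of (1.1),*
$$\Big(\int_F u\,d\mu\Big)^2\le\frac{99}{100}\int_F u^2\,d\mu .$$

*Proof.* It is enough to prove that
$$\int(u-1)^2\,d\mu\ge\frac1{100}.\tag{1.3.1}$$
Indeed, this then applies to $\lambda q$ for every $\lambda>0$, and the minimum of $\int(\lambda u-1)^2d\mu$ is $1-(\int u\,d\mu)^2/\int u^2d\mu$.

Let $\psi(s)=(1-s)^2(1+2s)$ for $0\le s\le1$, and $\psi(s)=0$ for $s\ge1$. Then $0\le\psi\le1$. Let $G(s)=\int_0^s r\psi(r)\,dr$. Then $G(s)=3/20$ for $s\ge1$, and
$$\tfrac3{20}-G(s)=\tfrac1{20}(1-s)^3(3+9s+8s^2)\qquad\text{for }0\le s\le1 .$$

Put $y=u^2$ and $\Phi(y)=G(\sqrt y)/y$. This is a $C^1$ function on $[0,\infty)$, and $(y\Phi)'=\psi(\sqrt y)/2$. Since $|\partial y|^2=yw$, integration by parts gives
$$\int\Phi(y)\,\square y\,d\mu=\int\Phi'(y)\,yw\,d\mu .$$
By (1.2.1) this says that
$$8\int G(u)\,d\mu=\int\psi(u)\,w\,d\mu.\tag{1.3.2}$$

Let $e=\big(R((u-1)^2)\big)^{1/2}$, so that $\int e^2d\mu=\int(u-1)^2d\mu$. The Cauchy–Schwarz inequality for $R$ gives $R(u-1)\le e$, and hence $R(u^2)\le(1+e)^2$. Writing $\psi$ for $\psi(u)$, we obtain from (1.2) that
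$$\tfrac18\psi w\ \le\ 3\psi(1+e)^2-2u^2\psi\ \le\ \psi\,(3+3\psi-2u^2)+6e^2 .$$
The second step uses $6\psi e\le3\psi^2+3e^2$ and $\psi\le1$. Combining this with (1.3.2) yields
$$\frac3{20}\le\int\Big(\tfrac3{20}-G(u)+\psi\,(3+3\psi-2u^2)\Big)d\mu+6\int(u-1)^2d\mu.\tag{1.3.3}$$

The first integrand vanishes where $u\ge1$. Where $u\le1$ it equals $(1-u)^2\big(P_1(u)+P_2(u)\big)$, with
$$P_1(s)=\tfrac1{20}(3+6s-s^2-8s^3),\qquad P_2(s)=6+12s-11s^2-16s^3+12s^4 .$$
On $[0,1]$ one has $6s-8s^3\le2$, so $P_1\le1/4$. The polynomial $P_2$ is decreasing on $[1/2,1]$ and concave on $[0,1/2]$. Its tangent line at $s=1/3$ therefore shows that $P_2\le\frac{25}3+\frac{10}9\cdot\frac16<\frac{35}4$.

Thus $P_1+P_2\le9$, and (1.3.3) gives $\frac3{20}\le15\int(u-1)^2d\mu$. This is (1.3.1). $\square$

## §2. The square of the Kodaira–Spencer class

**2.1** Let $F$ be a smooth projective surface. Let $v\in H^1(F,T_F)$ be represented by $B=B^\alpha_{\bar\beta}\,d\bar z^\beta\otimes\partial_\alpha$. Denote by $\iota_B$ the derivation of the algebra of forms that sends $dz^\alpha$ to $B^\alpha_{\bar\beta}d\bar z^\beta$ and kills functions and the $d\bar z^\beta$.

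For $q=q_0\,(dz^1\wedge dz^2)^2\in H^0(F,\omega_F^2)$ put
$$\|q\|_1=\int_F\sqrt q\wedge\overline{\sqrt q}=\int_F|q_0|\,dz^1\wedge dz^2\wedge d\bar z^1\wedge d\bar z^2,$$
$$\langle v^2,q\rangle=\int_F\iota_B\sqrt q\wedge\iota_B\sqrt q=-2\int_F q_0\det B\;dz^1\wedge dz^2\wedge d\bar z^1\wedge d\bar z^2 .$$
Up to a universal constant, the second expression is the Serre duality pairing of $q$ with $v\wedge v\in H^2(F,\omega_F^{-1})$. In particular it depends only on $v$ and $q$.

For the rest of this section let $U=C\setminus\Delta$, and let $Y\to U$ be a smooth projective family of minimal surfaces of general type. Let $E\to U$ be the vector bundle with fibers $H^0(Y_t,\omega^2_{Y_t})$. Its rank is $K_{Y_t}^2+\chi(\mathcal O_{Y_t})\ge2$.

For a local coordinate $t$, let $v=v_t$ be the Kodaira–Spencer class of $\partial/\partial t$. Then $\langle v_t^2,q\rangle$ is a holomorphic function of $(t,q)\in E$, and $\|q\|_1$ is a continuous one.

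**2.2 Lemma.** *There is a dense Zariski open subset $E^\circ\subset E$, stable under scaling, with the following property. Through every point $(t_0,q)\in E^\circ$ there is a local holomorphic section $q(t)$ of $E$ such that $\|q(t)\|_1$ is smooth and*
$$-\partial_t\partial_{\bar t}\log\|q(t)\|_1\Big|_{t=t_0}\ \ge\ \frac{|\langle v^2,q\rangle|}{\|q\|_1}.$$

*Proof.* The property is invariant under scaling, so it suffices to find any dense open set on which it holds.

**2.2.1** For $(t,q)\in E$ consider the double cover $\{z^2=q\}$ of $Y_t$ inside the total space of $\omega_{Y_t}$. Since $E$ has rank at least $2$, the divisor of a general $q$ has a component of multiplicity one. So the general such cover is irreducible.

Resolve the total space of this family of covers equivariantly for the involution $z\mapsto-z$, without changing its smooth locus. Over a dense open subset of $E$ we obtain a smooth projective family of connected surfaces $S$ with an involution. They come with morphisms $\pi:S\to Y_t$ of degree $2$ that are étale over $\{q\ne0\}$.

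The tautological $2$-form on the total space of $\omega_{Y_t}$ pulls back to an anti-invariant holomorphic form $\sigma$ on $S$. It satisfies
$$\sigma^2=\pi^*q,\qquad \int_S\sigma\wedge\bar\sigma=2\|q\|_1 .$$

Given a local section $q(t)$, let $\sigma'$ be the Gauss–Manin derivative of $\sigma$ with respect to $t$. By Griffiths transversality it is an anti-invariant class in $H^{2,0}(S)\oplus H^{1,1}(S)$. Its $(1,1)$-component is $\iota_{v_S}\sigma$, where $v_S$ is the Kodaira–Spencer class of the surfaces $S$ along this section.

**2.2.2** We claim that
$$\int_S\sigma'\wedge\sigma'=2\,\langle v^2,q\rangle .$$
Only the $(1,1)$-component contributes to the left hand side, which therefore equals $\langle v_S^2,\pi^*q\rangle$.

The morphism $\pi$ deforms with $t$, so $d\pi(v_S)=\pi^*v$ in $H^1(S,\pi^*T_{Y_t})$. Multiplication by $\pi^*q$ factors as
$$\omega_S^{-1}\xrightarrow{\ \wedge^2d\pi\ }\pi^*\omega_{Y_t}^{-1}\xrightarrow{\ q\ }\pi^*\omega_{Y_t}\longrightarrow\omega_S .$$
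Hence $\pi^*q\cdot(v_S\wedge v_S)\in H^2(S,\omega_S)$ is the pull-back of $q\cdot(v\wedge v)\in H^2(Y_t,\omega_{Y_t})$. Since $\pi$ has degree $2$, the claim follows.

**2.2.3** Next we show that the section can be chosen so that $\sigma'$ has type $(1,1)$ at $t_0$.

Start with any section through $(t_0,q)$, and let $\tau$ be the $(2,0)$-component of $\sigma'$ at $t_0$. The product $2\tau\sigma$ is invariant. So it descends to a holomorphic bicanonical form $q'$ on $\{q\ne0\}\subset Y_{t_0}$. Since $\tau$ is square integrable, $\int|q'|^2/|q|<\infty$. Thus $q'$ is locally square integrable and extends to $Y_{t_0}$.

For every $2$-cycle $\gamma$ in $S^\circ=\pi^{-1}\{q\ne0\}$,
$$\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\int_\gamma\sqrt{q+\varepsilon q'}=\int_\gamma\frac{q'}{2\sigma}=\int_\gamma\tau .$$
So the Gauss–Manin derivative of $\sigma$ in the direction $q'$ differs from $\tau$ by an element of the kernel of $H^2(S,\mathbb C)\to H^2(S^\circ,\mathbb C)$. That kernel is spanned by classes of curves, which have type $(1,1)$. Replacing $q(t)$ by $q(t)-(t-t_0)q'$ therefore removes the $(2,0)$-component.

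**2.2.4** For this section we have $\int\sigma'\wedge\bar\sigma=0$ at $t_0$. The intersection form is flat, so at $t_0$
$$-\partial_t\partial_{\bar t}\log\int_S\sigma\wedge\bar\sigma=\frac{-\int_S\sigma'\wedge\overline{\sigma'}}{\int_S\sigma\wedge\bar\sigma}.$$
Anti-invariant classes are orthogonal to an invariant ample class. By the Hodge index theorem the intersection form is negative definite on the real anti-invariant $(1,1)$-classes. Hence
$$-\int_S\sigma'\wedge\overline{\sigma'}\ \ge\ \Big|\int_S\sigma'\wedge\sigma'\Big| ,$$
and (2.2.2) finishes the proof. $\square$

**2.3 Theorem.** *For all $(t,q)\in E$,*
$$|\langle v_t^2,q\rangle|\le2\,\rho(t)\,\|q\|_1 .$$

*Proof.* We may assume that the left hand side is not identically zero. Pull back to the universal cover $|t|<1$ and trivialize $E$. Choose a non-zero homogeneous polynomial $P(t,q)$ in $q$, with holomorphic coefficients, that vanishes on the complement of $E^\circ$. Let $d$ be its degree.

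For $r<1$ and $\varepsilon>0$ consider the function
$$\Psi(t,q)=\log\frac{|\langle v_t^2,q\rangle|}{\rho_r(t)\,\|q\|_1}+\varepsilon\log\frac{|P(t,q)|}{\|q\|_1^{\,d}},\qquad |t|<r,\quad q\ne0 .$$
It is invariant under scaling of $q$, it is continuous with values in $[-\infty,\infty)$, and it tends to $-\infty$ as $|t|\to r$. So it attains a finite maximum, necessarily at a point of $E^\circ$.

Restrict $\Psi$ to the section through that point given by (2.2). The logarithms of $|\langle v_t^2,q(t)\rangle|$ and $|P(t,q(t))|$ are harmonic near the point. Therefore at the maximum
$$0\ \ge\ \partial_t\partial_{\bar t}\Psi\ \ge\ (1+\varepsilon d)\,\frac{|\langle v^2,q\rangle|}{\|q\|_1}-2\rho_r .$$
It follows that $\Psi\le\log2+\varepsilon M_r$ everywhere, where $M_r$ is the maximum of $\log(|P|/\|q\|_1^d)$ over $|t|\le r$.

Let $\varepsilon\to0$ and then $r\to1$. This proves the inequality where $P\ne0$, and hence everywhere by continuity. $\square$

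## §3. The Weil–Petersson metric

**3.1** Keep the notation of (2.1), and assume in addition that $\omega_{Y_t}$ is ample for general $t$. Let $U^\circ\subset U$ be the set of such $t$. Its complement is finite.

For $t\in U^\circ$ let $A$ be the harmonic representative of $v_t$ with respect to the Kähler–Einstein metric, and put
$$h(t)=\int_{Y_t}|A|^2\,d\mu .$$
The tensor $A_{\bar\alpha\bar\beta}$ is symmetric and depends smoothly on $t$ [Siu86], [Schumacher12].

Let $\sigma_0$ be the tautological $\omega_{Y_t}^{-1}$-valued $(2,0)$-form, which has length $1$. Put $\eta=\iota_A\iota_A\sigma_0$. This is an $\omega_{Y_t}^{-1}$-valued $(0,2)$-form of length $2|\det A|$. Let $H\eta$ be its harmonic part. All $L^2$ norms are taken with respect to $\mu$.

We will use Siu's curvature formula, with one non-negative term omitted.

**3.2 Theorem** [Siu86], [Schumacher12], [Berndtsson–Păun–Wang22]. *Wherever $h>0$,*
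$$\partial_t\partial_{\bar t}\log h\ \ge\ \frac1h\Big(2\int_{Y_t}|A|^2\,(1+\square)^{-1}|A|^2\,d\mu-\|H\eta\|^2\Big).$$

*3.2.1 Remark.* This is the curvature formula for $R^1(\Omega^1\otimes\omega^{-1})$, applied to the holomorphic section $\iota_A\sigma_0$. It is proved where $h^1(Y_t,T_{Y_t})$ is locally constant. The inequality extends to the remaining points by continuity.

**3.3 Lemma.** *Wherever $h>0$,*
$$\partial_t\partial_{\bar t}\log h\ \ge\ 2h-\frac{99}{25}\cdot\frac{\rho^2}{h}.$$

*Proof.* The operator $(1+\square)^{-1}$ is self-adjoint and positive, and it fixes the constants. So the integral in (3.2) is at least $h^2$.

Let $V$ be the volume of $Y_t$. Then $\|q\|_1=V\int|q|\,d\mu$, and Serre duality gives
$$\|H\eta\|=\sup_{q\ne0}\frac{|\langle v^2,q\rangle|}{V\big(\int|q|^2d\mu\big)^{1/2}}=\sup_{q\ne0}\ \frac{|\langle v^2,q\rangle|}{\|q\|_1}\cdot\frac{\int|q|\,d\mu}{\big(\int|q|^2d\mu\big)^{1/2}} .$$
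By (2.3) and (1.3), $\|H\eta\|^2\le4\rho^2\cdot\frac{99}{100}$. $\square$

The next lemma takes care of the fibers that contain $(-2)$-curves.

**3.4 Lemma.** *The function $h$ is bounded near every point of $U\setminus U^\circ$.*

*Proof.* Near such a point choose a smooth $(1,0)$-vector field on $Y$ that lifts $\partial/\partial t$. Its fiberwise $\bar\partial$ is a representative $B$ of $v_t$ that is smooth on $Y$. The function
$$\operatorname{tr}(B\bar B)=B^\alpha_{\bar\beta}\,\overline{B^\beta_{\bar\alpha}}$$
does not involve a metric, and it is bounded.

For $t\in U^\circ$ write $B=A+\bar\partial\xi$ on $Y_t$. Since $A$ is symmetric, $\operatorname{tr}(A\bar A)=|A|^2$. For the same reason the mixed terms are the $L^2$ products of $A$ with $\bar\partial\xi$, and these vanish because $A$ is harmonic. Integrating the remaining term by parts twice and using the Einstein equation, we obtain
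$$\int\operatorname{tr}(B\bar B)\,d\mu=h+\int\big(|\operatorname{div}\xi|^2+|\xi|^2\big)\,d\mu\ \ge\ h .$$
Since $\mu$ has mass $1$, the left hand side is bounded. $\square$

**3.5 Theorem.** *On $U^\circ$ one has $h\le\frac{299}{150}\,\rho$.*

*Proof.* We may assume that $h\not\equiv0$. Pull back to the universal cover and fix $r<1$. Only finitely many points of the disc $|t|\le r$ do not lie over $U^\circ$. Let $p$ be a non-zero polynomial vanishing exactly at these points, with $|p|\le1$ on that disc.

By (3.4), for $\varepsilon>0$ the function $|p|^\varepsilon h/\rho_r$ attains a positive maximum at an interior point where $p\ne0$. Let $x$ be the value of $h/\rho_r$ there. Since $\rho\le\rho_r$, (3.3) shows that at this point
$$2\rho_r\ \ge\ \partial_t\partial_{\bar t}\log h\ \ge\ \Big(2x-\frac{99}{25\,x}\Big)\rho_r .$$
Thus $x(x-1)\le\frac{99}{50}$. Since $\frac{299}{150}\cdot\frac{149}{150}>\frac{99}{50}$, it follows that $x<\frac{299}{150}$.

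Therefore $|p|^\varepsilon h\le\frac{299}{150}\rho_r$ on the whole disc. Let $\varepsilon\to0$ and then $r\to1$. $\square$

## §4. Arakelov inequalities

To pass from (3.5) to intersection numbers one needs to know that the Weil–Petersson form loses no mass at the singular fibers. This follows from the continuity of its potential on the moduli space of stable varieties.

**4.1 Theorem** [Schumacher12], [Song–Sturm–Wang20]. *Let $f:X\to C$ be a stable family of surfaces with general fiber $F$, smooth over a dense open set $U^\circ\subset C$. Then*
$$K_{X/C}^3=3K_F^2\cdot\frac1{2\pi}\int_{U^\circ}h\,\sqrt{-1}\,dt\wedge d\bar t .$$

*4.1.1 Remark.* The constant arises as follows. Let $\Omega$ be the curvature form of the fiberwise Kähler–Einstein metric on $\omega_{X/C}$. Then $\Omega^3=3c\,\omega^2\wedge\sqrt{-1}\,dt\wedge d\bar t$, where $(1+\square)c=|A|^2$. In particular $\int c\,d\mu=h$.

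**4.2 Theorem.** *Let $f:X\to C$ be a stable family of surfaces with smooth general fiber $F$. Assume that $2g-2+\delta>0$, and that over $C\setminus\Delta$ the fibers have at most rational double points and admit a simultaneous resolution. Then*
$$K_{X/C}^3\ \le\ \frac{299}{100}\,K_F^2\,(2g-2+\delta).$$

*Proof.* The simultaneous resolution is a family as in (3.1), and it agrees with $X$ over $U^\circ$. By (4.1), (3.5) and (0.8),
$$K_{X/C}^3\le3K_F^2\cdot\frac{299}{150}\cdot\frac{2g-2+\delta}{2}.\qquad\square$$

**4.3 Corollary.** *Under the assumptions of (4.2), as $m\to\infty$ through multiples of the index of $K_{X/C}$,*
$$\lim\ \frac{\deg f_*\omega^{[m]}_{X/C}}{m\cdot\operatorname{rk}f_*\omega^{[m]}_{X/C}}\ \le\ \frac{299}{300}\,(2g-2+\delta).$$

*Proof.* By Riemann–Roch and relative ampleness the limit is $K_{X/C}^3/(3K_F^2)$. $\square$

**4.4 Corollary.** *Let $f:X\to C$ be a smooth family of canonically polarized surfaces over a curve of genus $g\ge2$. Then $K_X^3\le17.97\,c_3(\Omega_X)$.*

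*Proof.* By (4.2),
$$K_X^3=K_{X/C}^3+3K_F^2(2g-2)\le5.99\,K_F^2\,(2g-2).$$
Now use the Miyaoka–Yau inequality $K_F^2\le3c_2(F)$ and the equality $c_3(\Omega_X)=c_2(F)(2g-2)$. $\square$

Finally we show that the constant in (4.2) cannot be taken below $5/2$, and that there is no gap for pairs.

**4.5 Example.** Let $S=\overline M_{0,5}\to\overline M_{0,4}=\mathbb P^1$. There are three singular fibers, so $2g-2+\delta=1$. The four sections $s_i$ are disjoint, and
$$K_{S/\mathbb P^1}^2=-3,\qquad s_i^2=-1,\qquad K_{S/\mathbb P^1}\cdot s_i=1 .$$
Choose weights $\frac12\le a_i\le1$, not all equal to $\frac12$. The divisor $L=K_{S/\mathbb P^1}+\sum a_is_i$ is relatively nef, its degree on the fibers is $\ell=\sum a_i-2$, and $L^2=1-\sum(1-a_i)^2$.

On $S\times_{\mathbb P^1}S$ the sum of the two pull-backs of $L$ has cube $6\ell L^2$, and its square on a fiber is $2\ell^2$. The ratio of these numbers is $3L^2/\ell$.

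(4.5.1) If all $a_i=a$, the ratio is $\frac32(3-2a)$, which tends to $3$ as $a\to\frac12$. So the analogue of (4.2) for stable pairs with arbitrary coefficients is false.

(4.5.2) If $(a_i)=(\frac12,\frac12,\frac12,\frac23)$, then $L^2=\frac5{36}$ and $\ell=\frac16$, so the ratio is $\frac52$. After a finite base change that is étale over $M_{0,4}$, there is a family of admissible Galois covers branched along the $s_i$ with orders $(2,2,2,3)$. Its relative canonical divisor is the pull-back of $L$. The fiber square of its stable model satisfies the assumptions of (4.2), and for it
$$K_{X/C}^3=\tfrac52\,K_F^2\,(2g-2+\delta).$$
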